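\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\mA}{\mathsf A}
\newcommand{\mO}{\mathsf O}
\newcommand{\np}{{\rm np}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Rigidity of multi-instantons in topological string theory}
\author{Claude}
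\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact multi-instanton amplitudes of Gu and Mari\~no rest on two inputs which the holomorphic anomaly equations do not provide: that the instanton action is a period, and a boundary condition. We derive both from the blowup equations of a local Calabi--Yau threefold, up to one constant and one moduli-independent series per sector. Allowing arbitrary holomorphic actions and arbitrary coefficients, we determine all trans-series solutions of these equations in which no instanton sector has zero action. The actions are integral periods up to a constant, and the solutions are given in closed form to all instanton orders, including mutually non-local charges. We also prove that if a Stokes jump of the genus expansion is described by a trans-series at all, it is one of these solutions. We verify our assumptions for the $SU(N)$ geometries, for every $N$, and for local $\IP^2$ given its blowup equations.
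\end{abstract}

\section{Introduction}

The genus expansion of a string theory diverges, and its divergence is tied to effects which are exponentially small in the coupling $g_s$. When the free energy solves a nonlinear ODE, as in two-dimensional gravity, these effects are very constrained. The linearized equation has finitely many independent solutions. It therefore fixes the instanton actions and amplitudes, and leaves open only the Stokes constants. This is the content of \'Ecalle's bridge equation \cite{ms}.

For the topological string, Couso-Santamar\'ia, Edelstein, Schiappa and Vonk \cite{cesv} proposed to replace the ODE by the holomorphic anomaly equations (HAE) \cite{bcov}. Gu and Mari\~no \cite{gm} solved the resulting trans-series equations in closed form for local Calabi--Yau (CY) threefolds with one modulus. Their solution has been extended to compact threefolds \cite{gkkm} and to the refined string \cite{amp}, and it has been summed into a formula for the Stokes automorphism \cite{im}. More recently, the associated operators were shown to generate the Kontsevich--Soibelman Lie algebra \cite{dkp} and to be covariant under changes of frame \cite{frame}.

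The HAE, however, only propagate an amplitude from one frame to another. The construction of \cite{gm} therefore needs two inputs. The action $\CA$ is taken to be a period, and in the frame defined by $\CA$ the one-instanton amplitude is taken to be
\be\label{bc}
(\CA+g_s)\,\re^{-\CA/g_s}.
\ee
This boundary condition comes from the conifold \cite{ps,cesv}. For other actions it is supported by numerical work and, for curves of Painlev\'e type, by arguments based on isomonodromy \cite{im,dgg}. Its justification is listed as an open problem in \cite{frame}. The absence of a uniqueness result behind the bridge equation was already pointed out in \cite{gm}.

In this paper we prove such a uniqueness result, using the blowup equations \cite{ny,swh,gg,hsw} instead of the HAE. We assume nothing about the form of the instantons. With $\hbar=\ri g_s$, we find that the action must be an integral period up to a constant, and that the one-instanton correction to the partition function must be
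\be\label{intro-main}
\Big(c+\hbar\,\partial_\hbar c+c\,\frac{\mA}{\hbar}\Big)\re^{-\mA/\hbar}Z .
\ee
Here $\mA$ is the first order operator which quantizes the action, and the series $c(\hbar)$ does not depend on the moduli. Constant $c$ gives the amplitude of \cite{gm}. All multi-instanton solutions with nonzero actions are obtained by exponentiating the operators in (\ref{intro-main}), for any number of moduli and any set of charges. Finally, we prove that an actual Stokes jump of the genus expansion, if it is given by a trans-series, is one of these solutions.

The closest earlier work is that of Gu \cite{gu}, from which we take the idea of applying alien calculus to the blowup equations. There, the form of the actions and amplitudes is taken from \cite{gm,gm-ns}, and the equations are used to show that the unrefined and Nekrasov--Shatashvili (NS) Stokes constants agree up to sign. Non-perturbative factors which preserve the blowup equations also appear in \cite{hsw}. The new results here are the classification, its nonlinear form, and its application to Stokes jumps.

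We do not prove that the genus expansion is resurgent. Nor do we determine $c(\hbar)$ or the constant in the action. Every choice of these gives a solution, so the blowup equations cannot determine them.

Section \ref{sec-blowup} sets up the equations. Section \ref{sec-multi} contains the three main theorems. In section \ref{sec-ex} we verify their assumptions for local $\IP^2$ and for the $SU(N)$ geometries, and section \ref{sec-con} lists some open problems.

\section{Topological strings and the blowup equations}\label{sec-blowup}

Consider a local CY threefold with $r\ge1$ true moduli $t$ and $r'$ mass parameters $m$, and write $x=(t,m)$. We work in the large radius frame, possibly after analytic continuation, on a polydisc $U$. The ring of holomorphic functions on $U$ is denoted by $\CO$.

The blowup equations for the refined partition function form a finite family, labelled by vectors $\sigma_j=(\kappa_j,\rho_j)\in\IR^r\times\IR^{r'}$. With a suitable normalization of $t$ they read \cite{ny,hsw}
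\be\label{refined}
\sum_{n\in\IZ^r+\kappa_j}\re^{2\pi\ri\eta\cdot n}\,
Z(\epsilon_1,\epsilon_2-\epsilon_1;x+\epsilon_1R)\,Z(\epsilon_1-\epsilon_2,\epsilon_2;x+\epsilon_2R)
=\Lambda_j\,Z(\epsilon_1,\epsilon_2;x).
\ee
Here $R=(n,\rho_j)$, the vector $\eta\in\IR^r$ is fixed, and $\Lambda_j$ is independent of $t$. We need only the limit $\epsilon_1=\hbar$, $\epsilon_2\to0$ \cite{swh,gg}. It involves the unrefined free energy $F=\log Z(\hbar,-\hbar)$ and the NS free energy $W=-\lim\epsilon_2\log Z(\hbar,\epsilon_2)$,
\be
F=\sum_{g\ge0}\hbar^{2g-2}F_g,\qquad W=\sum_{g\ge0}\hbar^{2g-1}W_g,\qquad W_0=F_0,\qquad F_g,W_g\in\CO .
\ee
From now on $Z=\re^F$. Setting $\CD_R=\partial_\hbar-R\cdot\partial_x$, the limit of (\ref{refined}) is
\be\label{blowup}
E_j:=\sum_{n\in\IZ^r+\kappa_j}T_R=\Lambda_j(m,\hbar),\qquad
T_R=\re^{2\pi\ri\eta\cdot n}\exp\big[F(x+\hbar R)+\CD_RW(x)\big].
\ee
The negative powers of $\hbar$ cancel in the exponent, and
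\be\label{TR}
T_R=\re^{F_1+W_1}\,\re^{2\pi\ri\eta\cdot n+\frac12(R\cdot\partial_x)^2F_0}\,\big(1+O(\hbar)\big),
\ee
where the corrections are polynomial in $n$ at each order. We introduce $\tau=\partial_t^2F_0$ and the theta functions
\be
\Theta_j(u)=\sum_{n\in\IZ^r+\kappa_j}\re^{2\pi\ri\eta\cdot n+\frac12(R\cdot\partial_x)^2F_0-n\cdot u},\qquad u\in\IC^r .
\ee
A shift of $n$ shows that, for $p,q\in\IZ^r$,
\be\label{quasi}
\Theta_j(u+\tau p+2\pi\ri q)=\re^{2\pi\ri(\eta\cdot p-q\cdot\kappa_j)-\frac12p\cdot\tau p-p\cdot u+\rho_j\cdot\partial_m(p\cdot\partial_tF_0)}\,\Theta_j(u).
\ee

Throughout section \ref{sec-multi} we assume that (\ref{blowup}) holds, together with the following conditions on $U$.
\begin{itemize}
\item[(A1)] $\RE\tau$ is negative definite. Each equation is either \emph{vanishing}, with $\Lambda_j=0$, or \emph{unity}, with $\Lambda_j$ holomorphic at $\hbar=0$ and $\Lambda_j(m,0)\ne0$.
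\item[(A2)] The common zeros of the vanishing $\Theta_j$ are the points of $\tau\IZ^r+2\pi\ri\IZ^r$, and their gradients at $u=0$ span $\IC^r$.
\item[(A3)] The vectors $\rho_j$ of the unity equations affinely span $\IR^{r'}$. Modulo $\IZ^r\times\{0\}$, each vanishing $\sigma_j$ is a combination of unity ones with integer coefficients adding up to $1$.
\end{itemize}
Since $\re^{F_1+W_1}\Theta_j(0)=\Lambda_j(m,0)$, we have $\Theta_j(0)=0$ exactly for the vanishing equations. If $r=1$, (A2) holds as soon as there is one vanishing equation, because $\Theta_j$ has a single simple zero in each period cell.

The blowup equations single out a group of charges $\Gamma$. Its elements are
\be
\gamma=(p,q,\nu,a)\in\IZ^r\times\IZ^r\times\IR^{r'}\times\IC
\ee
such that, with $b=(q,\nu)$, the phase $\re^{2\pi\ri b\cdot\sigma_j}$ is the same for all unity equations. By (A3) it is then the same for all equations, and $(p,q,\nu)$ takes discrete values. We define
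\be\label{period}
A_\gamma=p\cdot\partial_tF_0+2\pi\ri\,b\cdot x+a,\qquad
\phi_\gamma=\re^{\pi\ri p\cdot q+2\pi\ri\eta\cdot p-2\pi\ri b\cdot\sigma_j}.
\ee
Thus $A_\gamma$ is an integral period plus a constant. By (A1), the function $A_\gamma$ determines $\gamma$.

\section{Multi-instanton amplitudes}\label{sec-multi}

\subsection{Trans-series extension of the blowup equations}

Let $M$ be a commutative monoid in which each element is a sum of nonzero elements in only finitely many ways. Let $\mu\mapsto A_\mu$ be an additive map from $M$ to $\CO$. The basic example is $M=\IZ_{\ge0}^k$, with $k$ arbitrary holomorphic actions. We consider the ansatz
\be\label{ansatz}
F^\np=F+\sum_{\mu\ne0}\CC^\mu\re^{-A_\mu/\hbar}f_\mu,\qquad
W^\np=W+\sum_{\mu\ne0}\CC^\mu\re^{-A_\mu/\hbar}w_\mu ,
\ee
where $f_\mu,w_\mu\in\CO((\hbar))$ are formal Laurent series and $\CC^\mu$ keeps track of the sector.

Derivatives and shifts act on each sector, since
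\be
\re^{-A(x+\hbar R)/\hbar}=\re^{-A(x)/\hbar}\,\re^{-R\cdot\partial_xA}\big(1+O(\hbar)\big).
\ee
When (\ref{ansatz}) is inserted in $T_R$, each coefficient is a Gaussian in $n$ times a function of at most exponential growth. The sums in (\ref{blowup}) therefore converge absolutely, coefficient by coefficient. We say that (\ref{ansatz}) is a \emph{trans-series solution} if it satisfies (\ref{blowup}) with the same $\Lambda_j$.

The sector $\mu$ of $E_j$ is the sum of a term involving only proper summands of $\mu$ and of the linear expression
\be\label{linear}
\delta E_j=\sum_RT_R\,\big[\delta F(x+\hbar R)+\CD_R\,\delta W(x)\big],
\ee
evaluated on $(\delta F,\delta W)=\re^{-A_\mu/\hbar}(f_\mu,w_\mu)$. The main task is thus to solve $\delta E_j=0$.

\subsection{Operator formulation}

To each $\gamma\in\Gamma$ we associate the operator
\be
\mA_\gamma=\hbar^2p\cdot\partial_t+2\pi\ri\,b\cdot x+a ,
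\ee
whose exponential acts by a shift,
\be\label{shift}
\re^{-\mA_\gamma/\hbar}\varphi(x)=(-1)^{p\cdot q}\,\re^{-(2\pi\ri b\cdot x+a)/\hbar}\varphi(t-\hbar p,m).
\ee
We also need the series
\be
X_\gamma=\exp\Big(-p\cdot\partial_tW-\frac{2\pi\ri b\cdot x+a}{\hbar}\Big),\qquad
Y_\gamma=\frac{\mA_\gamma Z}{\hbar Z}=\hbar\,p\cdot\partial_tF+\frac{2\pi\ri b\cdot x+a}{\hbar}.
\ee
Note that $X_\gamma=\re^{-A_\gamma/\hbar}(1+O(\hbar))$ and $Y_\gamma=A_\gamma/\hbar+O(\hbar)$. The following identity gives both existence and uniqueness.

\begin{lemma}\label{lem}
Let $h,K\in\CO((\hbar))$, and consider the variation
\be\label{param}
\delta Z=\re^{-\mA_\gamma/\hbar}(KZ),\qquad \delta W=-\phi_\gamma\,\hbar\,h\,X_\gamma .
\ee
Then
\be\label{key}
\delta E_j=\phi_\gamma X_\gamma\Big\{\hbar h\,p\cdot\partial_tE_j+\sum_RT_R\big[K(x+\hbar R)-h(x)Y_\gamma(x+\hbar R)-\CD_R(\hbar h)(x)\big]\Big\}.
\ee
This also holds when $F$, $W$ are replaced by any trans-series (\ref{ansatz}), whether or not they solve (\ref{blowup}) and with $K$ a trans-series as well.
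\end{lemma}

\begin{proof}
Let $R'=R-(p,0)$, so that $\CD_RW=\CD_{R'}W-p\cdot\partial_tW$. By (\ref{shift}), and since $\re^{2\pi\ri b\cdot R}=\re^{2\pi\ri b\cdot\sigma_j}$,
\[
\re^{2\pi\ri\eta\cdot n}\,\delta Z(x+\hbar R)\,\re^{\CD_RW}=\phi_\gamma X_\gamma\,T_{R'}\,K(x+\hbar R').
\]
Summing over $R'$ gives the term in $K$. For the variation of $W$ we use
\begin{align*}
\CD_R\log X_\gamma&=-p\cdot\partial_t\CD_RW+\frac{2\pi\ri b\cdot(x+\hbar R)+a}{\hbar^2},\\
p\cdot\partial_t\log T_R&=p\cdot\partial_t\CD_RW+(p\cdot\partial_tF)(x+\hbar R).
\end{align*}
Their sum is $Y_\gamma(x+\hbar R)/\hbar$. Therefore
\[
T_R\,\CD_R(\hbar hX_\gamma)=X_\gamma\big\{T_R\big[\CD_R(\hbar h)+h\,Y_\gamma(x+\hbar R)\big]-\hbar h\,p\cdot\partial_tT_R\big\},
\]
and summing over $R$ gives the remaining terms.
\end{proof}

For $c\in\IC((\hbar))$, take $h=c$ and $K=\partial_\hbar(\hbar c)+cY_\gamma$. The bracket in (\ref{key}) then vanishes identically. We denote this variation by $V_{\gamma,c}$. It is given by
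\be\label{V}
\delta Z=\mO_{\gamma,c}Z,\qquad \delta W=-\phi_\gamma\hbar\,c\,X_\gamma,\qquad
\mO_{\gamma,c}=\Big(\partial_\hbar(\hbar c)+c\,\frac{\mA_\gamma}{\hbar}\Big)\re^{-\mA_\gamma/\hbar},
\ee
and it satisfies
\be\label{tangent}
\delta E_j=\phi_\gamma\,\hbar\,c\,X_\gamma\;p\cdot\partial_t(E_j-\Lambda_j).
\ee
In particular, $V_{\gamma,c}$ solves the linearized blowup equations.

\subsection{The one-instanton amplitude}

We now show that there are no other solutions.

\begin{theorem}\label{thm1}
Let $A\in\CO$ be not identically zero, and let $\delta F,\delta W\in\re^{-A/\hbar}\CO((\hbar))$ be a nonzero solution of $\delta E_j=0$ for all $j$. Then $A=A_\gamma$ for a unique $\gamma\in\Gamma$, and the solution is $V_{\gamma,c}$ for a unique $c\in\IC((\hbar))$.
\end{theorem}

\begin{proof}
We first determine the action and then the amplitude.

\emph{Step 1: the action.} Write $\delta F=\re^{-A/\hbar}f$ and $\delta W=\re^{-A/\hbar}\hbar w$. Using $\sum_RT_R=\Lambda_j$, the equations become
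\begin{multline}\label{lin2}
\sum_RT_R\Big\{\re^{-[A(x+\hbar R)-A(x)]/\hbar}f(x+\hbar R)+n\cdot(w\,\partial_tA-\hbar\,\partial_tw)\Big\}\\
+\Lambda_j\Big(\frac A\hbar+1+\hbar\partial_\hbar+\rho_j\cdot\partial_mA-\hbar\rho_j\cdot\partial_m\Big)w=0 .
\end{multline}
Let $k_f,k_w$ be the orders of $f,w$ in $\hbar$, with the value $\infty$ for the zero series. Let $f_0,w_0$ be the leading coefficients. The terms containing $f$ start with
\be\label{fterm}
\hbar^{k_f}f_0\,\re^{F_1+W_1}\,\re^{-\rho_j\cdot\partial_mA}\,\Theta_j(\partial_tA).
\ee
The terms containing $w$ have order at least $k_w$ in a vanishing equation. In a unity equation they start with $\hbar^{k_w-1}\Lambda_j(m,0)Aw_0$, which is nonzero if $w\neq0$.

If $w\ne0$, a unity equation therefore forces $k_f\le k_w-1$. If $w=0$ then $f\neq0$. In both cases $k_f<k_w$, so (\ref{fterm}) must vanish in every vanishing equation. By (A2),
\be
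\partial_tA=\tau p+2\pi\ri q ,\qquad p,q\in\IZ^r,
\ee
at each point of $U$. By continuity $p$ and $q$ are constant. Hence $A=p\cdot\partial_tF_0+2\pi\ri q\cdot t+\psi(m)$ for some function $\psi$.

By (\ref{quasi}), the term (\ref{fterm}) is now nonzero in every unity equation. It follows that $w\ne0$, that $k_f=k_w-1$, and that
\be
f_0\,\re^{2\pi\ri\eta\cdot p-\frac12p\cdot\tau p}\;\re^{-2\pi\ri q\cdot\kappa_j-\rho_j\cdot\partial_m\psi}+Aw_0=0
\ee
for every unity $j$. Comparing two unity equations gives
\[
(\rho_j-\rho_k)\cdot\partial_m\psi+2\pi\ri\,q\cdot(\kappa_j-\kappa_k)\in2\pi\ri\,\IZ .
\]
By continuity and (A3), $\partial_m\psi=2\pi\ri\nu$ with $\nu$ real and constant. The same relation then says that $\gamma=(p,q,\nu,a)$ belongs to $\Gamma$, where $a=\psi-2\pi\ri\nu\cdot m$. Thus $A=A_\gamma$.

\emph{Step 2: the amplitude.} Both $X_\gamma$ and $Z^{-1}\re^{-\mA_\gamma/\hbar}Z$ equal $\re^{-A/\hbar}$ times an invertible element of $\CO[[\hbar]]$. Our solution can therefore be written in the form (\ref{param}). Put
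\[
\tilde h=\partial_\hbar(\hbar h),\qquad K=\tilde h+hY_\gamma+L .
\]
Since $\partial_tE_j=0$, Lemma \ref{lem} gives
\be\label{lin3}
\sum_RT_R\Big\{L(x+\hbar R)+\big[h(x+\hbar R)-h(x)\big]Y_\gamma(x+\hbar R)+\tilde h(x+\hbar R)-\tilde h(x)+\hbar R\cdot\partial_xh\Big\}=0 .
\ee
We have to show that $L=0$ and $\partial_xh=0$. Suppose not, and let $k$ be the smaller of their orders. Write
\[
L=\hbar^kL_0+\cdots,\qquad \partial_xh=\hbar^k(v_t,v_m)+\cdots,
\]
where $L_0,v_t,v_m$ are not all zero. The last three terms in the braces are $O(\hbar^{k+1})$, and $Y_\gamma=A/\hbar+\cdots$. The coefficient of $\hbar^k$ in (\ref{lin3}) is therefore proportional to
\be
(L_0+A\,\rho_j\cdot v_m)\,\Theta_j(0)-A\,v_t\cdot\partial_u\Theta_j(0)=0 .
\ee
The vanishing equations and (A2) give $v_t=0$. The unity equations then give $L_0+A\rho_j\cdot v_m=0$ for all unity $j$, and (A3) gives $v_m=0$ and $L_0=0$. This is a contradiction. Hence $h=c(\hbar)$ and $L=0$, which is the solution $V_{\gamma,c}$.
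\end{proof}

Explicitly, the amplitude is
\be\label{explicit}
\delta F=(-1)^{p\cdot q}\big[c+\hbar\,\partial_\hbar c+c\,Y_\gamma(t-\hbar p,m)\big]
\exp\Big(F(t-\hbar p,m)-F(t,m)-\frac{2\pi\ri b\cdot x+a}{\hbar}\Big).
\ee
We collect some consequences.

\begin{enumerate}
\item For $r=1$ and $c=1$, (\ref{explicit}) is $g_s^{-1}$ times the one-instanton amplitude of \cite{gm}. There, the terms in $b$ and $a$ are absorbed in a quadratic redefinition of the prepotential. The charge $\ell\gamma$ with $c=\ell^{-2}$ gives their amplitude $\CF^{(\ell)}_\ell$ in the same way. The size of the shift of $t$ is a free parameter in \cite{gm}. Here it is forced to be an integer multiple of $\hbar$.

\item If $p=0$, the amplitude is a total derivative,
\be\label{total}
\delta F=\partial_\hbar\big(\hbar\,c\,\re^{-A/\hbar}\big).
\ee
For $p\neq0$, the amplitude (\ref{explicit}) is the solution of the HAE with boundary condition (\ref{total}) \cite{gm,gkkm}. The HAE admit any polynomial in $A$, with coefficients depending on $g_s$, in front of the exponential. Only (\ref{total}) is compatible with the blowup equations, and for constant $c$ it is (\ref{bc}).

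\item Suppose $A$ is not constant. The ratio of (\ref{explicit}) to its value at $c=1$ is
\[
c+\frac{\hbar\,\partial_\hbar c}{1+Y_\gamma(t-\hbar p,m)},
\]
which is independent of $x$ only if $\partial_\hbar c=0$. Hence a solution is a moduli-independent multiple of the amplitude of \cite{gm} if and only if $c$ is constant. By (\ref{V}), this happens exactly when the NS amplitude is a constant multiple of $\hbar X_\gamma$, which is the form found in \cite{gm-ns}. The two constants then agree up to the phase $-\phi_\gamma$, as in \cite{gu}.
\end{enumerate}

\subsection{Generalization to multi-instantons}

Call $\mu\in M\setminus\{0\}$ \emph{admissible} if $A_\mu=A_{\gamma(\mu)}$ for some $\gamma(\mu)\in\Gamma$.

\begin{theorem}\label{thm2}
Choose $c_\mu\in\IC((\hbar))$ for each admissible $\mu$, and set
\be\label{multi}
\re^{F^\np}=\exp\Big(\sum_\mu\CC^\mu\,\mO_{\gamma(\mu),c_\mu}\Big)Z .
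\ee
Let $W^\np$ be the value at $s=1$ of the solution of
\be\label{HJ}
\partial_sW^{[s]}=-\hbar\sum_\mu\CC^\mu\phi_{\gamma(\mu)}\,c_\mu\,X_{\gamma(\mu)}\big[W^{[s]}\big],\qquad W^{[0]}=W .
\ee
Then $(F^\np,W^\np)$ is a trans-series solution. If $A_\mu$ is not identically zero for any $\mu\ne0$, then every trans-series solution is of this form, for a unique choice of the $c_\mu$.
\end{theorem}

\begin{proof}
The pair (\ref{multi}), (\ref{HJ}) is the time one flow of the vector field $\sum_\mu\CC^\mu V_{\gamma(\mu),c_\mu}$, starting from $(F,W)$. This flow can be integrated sector by sector, and each sector is polynomial in $s$. By (\ref{tangent}), along the flow
\[
\partial_s(E_j-\Lambda_j)=\hbar\sum_\mu\CC^\mu\phi_{\gamma(\mu)}\,c_\mu\,X_{\gamma(\mu)}\big[W^{[s]}\big]\;p(\mu)\cdot\partial_t(E_j-\Lambda_j).
\]
The right hand side in a given sector involves $E_j-\Lambda_j$ only in proper summands of that sector. Since $E_j-\Lambda_j=0$ at $s=0$, induction shows that it vanishes for all $s$.

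Conversely, take any trans-series solution and any $\mu\neq0$. Suppose that $c_{\mu'}$ has been chosen for the proper summands $\mu'$ of $\mu$, so that the flow reproduces the solution in those sectors. The sector $\mu$ of the flow is $V_{\gamma(\mu),c_\mu}$ plus terms which depend only on these $c_{\mu'}$. If $\mu$ is not admissible, only the latter terms are present.

Set $c_\mu=0$ provisionally. The given solution and the flow both solve (\ref{blowup}), and they agree in the proper summands of $\mu$. Their difference in the sector $\mu$ therefore solves the linear equations $\delta E_j=0$. By Theorem \ref{thm1}, it is zero if $\mu$ is not admissible, and otherwise it equals $V_{\gamma(\mu),c}$ for a unique $c$. We take $c_\mu=c$.
\end{proof}

The proof works equally well modulo an ideal of $M$, that is, for truncated trans-series.

The charges in (\ref{multi}) need not be mutually local. Let $\langle\gamma,\gamma'\rangle=p\cdot q'-p'\cdot q$. From $[\mA_\gamma,\mA_{\gamma'}]=2\pi\ri\hbar^2\langle\gamma,\gamma'\rangle$ one finds
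\be
[\mO_{\gamma,c},\mO_{\gamma',c'}]=-2\pi\ri\,(-1)^{\langle\gamma,\gamma'\rangle}\langle\gamma,\gamma'\rangle\,\mO_{\gamma+\gamma',cc'} .
\ee
For constant coefficients this is the Kontsevich--Soibelman algebra found in \cite{dkp}. Theorem \ref{thm2} says that the same algebra, with coefficients in $\IC((\hbar))$, generates \emph{all} the solutions with nonzero actions.

For the multiples $k\gamma$ of a single charge, with $c_k$ proportional to $k^{-2}$, the exponent in (\ref{multi}) sums to the dilogarithm expression of \cite{im}. The mixed instanton and anti-instanton sectors of \cite{gm} are covered by the existence statement, with $M=\IZ_{\geq0}^2$ and actions $\pm A_\gamma$.

\subsection{From multi-instantons to the resurgent structure}

It remains to show that actual Stokes jumps solve the trans-series equations. This needs an argument, because (\ref{blowup}) is an infinite sum with unbounded shifts. We will make an assumption on $F$ only, and none on $W$. We take the Stokes direction to be the positive real axis. Other directions are treated by rotating $\hbar$ and the Borel variable $\zeta$.

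Fix $x_0\in U$, a number $\ell>0$, and points $\zeta_\pm$ with $\RE\zeta_\pm>\ell$ and $\pm\operatorname{Im}\zeta_\pm>0$. A function is \emph{negligible} if it is $O(\re^{-\ell'/|\hbar|})$ for some $\ell'>\ell$, uniformly for $x$ near $x_0$ and for $\hbar\to0$ in some sector around the positive axis.

For $f=\sum_kf_k\hbar^k$, let $\hat f=\sum_{k\ge1}f_k\zeta^{k-1}/(k-1)!$. We call $f$ \emph{$\pm$-summable} if $\hat f$ converges and extends holomorphically to a neighbourhood of $\{x_0\}\times[0,\zeta_\pm]$. In that case we set
\be
s_\pm f=\sum_{k\le0}f_k\hbar^k+\int_0^{\zeta_\pm}\re^{-\zeta/\hbar}\hat f(x,\zeta)\,\rd\zeta .
\ee

Let $M$ be the monoid generated by finitely many holomorphic functions whose real parts are positive at $x_0$. We work modulo the ideal of those $A\in M$ with $\RE A(x_0)>\ell$, so that only finitely many sectors remain. We say that $f$ has the \emph{jump} $f^\np=f+\sum_{A\neq0}\re^{-A/\hbar}f_A$ if $f$ is summable on both sides, the $f_A$ are $-$-summable, and
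\be\label{jump}
s_+f-s_-f-\sum_{A\ne0}\re^{-A/\hbar}s_-f_A\quad\text{is negligible}.
\ee
In other words, $f^\np$ is the Stokes automorphism applied to $f$, up to the order $\re^{-\ell/\hbar}$. No condition is placed on the form of $A$ or $f_A$.

\begin{theorem}\label{thm3}
If $F$ has a jump $F^\np$, then $W$ has a jump $W^\np$, and $(F^\np,W^\np)$ is a trans-series solution. Consequently the jumps are given by (\ref{multi}) and (\ref{HJ}) with $\CC=1$. Every action which occurs in them is an integral period plus a constant, and the coefficients $c_\mu$ are independent of the moduli.
\end{theorem}

\begin{proof}
\emph{Step 1: preliminaries.} For series $f=f_0+O(\hbar)$ we use the norms
\[
\|f\|_\lambda=\sup_x|f_0|+\int_0^{\infty\zeta_\pm}\re^{-\lambda|\zeta|}\sup_x|\hat f|\;|\rd\zeta| ,
\]
where $x$ ranges over a small neighbourhood of $x_0$. They are submultiplicative for the convolution product, and $\|\hbar\|_\lambda=1/\lambda$. Let $k_\pm=\RE\big(\zeta_\pm/(|\zeta_\pm|\hbar)\big)$. For $k_\pm\ge\lambda$, the Laplace transform along the whole ray is multiplicative and bounded by the norm.

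We cut off the Borel transforms of the input series at $\zeta_\pm$, so that their Laplace transforms are given by $s_\pm$. On the segment $[0,\zeta_\pm]$, convolutions are not affected by the cutoff. The $L^1$ norm of $\hat f$ on the segment, and the part of its Laplace integral beyond $\zeta_\pm$, are bounded respectively by
\be\label{tails}
\re^{\lambda|\zeta_\pm|}\|f\|_\lambda\qquad\text{and}\qquad \big|\re^{-\zeta_\pm/\hbar}\big|\,\re^{\lambda|\zeta_\pm|}\|f\|_\lambda .
\ee
All estimates below are uniform over nearby segments, and over short segments in any direction. Convergence in norm thus gives locally uniform convergence of the primitives of the Borel transforms, so limits are again summable.

It follows in the usual way \cite{ms} that $s_\pm$ commute, up to negligible terms, with products, with composition by holomorphic functions, and with $\partial_x$, $\partial_\hbar$ and $\hbar^{-1}$. Hence the set $\CS$ of series having a jump is closed under these operations, and $f\mapsto f^\np$ commutes with them.

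The jump is unique. Indeed, suppose $\sum_A\re^{-A/\hbar}s_-f_A$ is negligible. For generic $x$ near $x_0$ and generic $\arg\hbar$, the numbers $\RE(A(x)/\hbar)$ are distinct. The dominant $s_-f_A$ then has zero asymptotic expansion, so $f_A(x)=0$, and we repeat the argument.

\emph{Step 2: theta sums.} For $y\in\IC^r$ near $0$, regarded as an additional parameter, define
\be
G_j(x,y)=\sum_Rg_R,\qquad
g_R=\re^{2\pi\ri\eta\cdot n-n\cdot y}\exp\Big[F(x+\hbar R)-F(x)-\frac{R\cdot\partial_xF_0}{\hbar}\Big].
\ee
We claim that $G_j\in\CS$, and that its jump is obtained by replacing $F$ with $F^\np$.

Let $\widetilde F=F-F_0/\hbar^2$. The expression in square brackets is $\frac12(R\cdot\partial_x)^2F_0+\Phi_R$, with
\[
\Phi_R=\sum_{k\ge3}\frac{\hbar^{k-2}}{k!}(R\cdot\partial_x)^kF_0+\sum_{k\ge1}\frac{\hbar^k}{k!}(R\cdot\partial_x)^k\widetilde F .
\]
Cauchy's estimates give $\|\Phi_R\|_\lambda\le C(1+|R|)^3/\lambda$ for $\lambda\ge C(1+|R|)$. We choose $\lambda_R=C(1+|R|)^{3/2}$. By (A1) there are $c_0,C'>0$ such that
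\be\label{gauss}
\|g_R\|_{\lambda_R}\le\exp\big(-c_0|R|^2+C'(1+|R|)^{3/2}\big).
\ee
If $F$ is replaced with $F^\np$, each sector of $g_R$ contains in addition finitely many factors
\[
\re^{-[A(x+\hbar R)-A(x)]/\hbar}f_A(x+\hbar R)\qquad\text{or}\qquad f_A(x).
\]
After multiplication by a fixed power of $\hbar$, their norms on the lower ray are $\re^{O(1+|R|)}$. So (\ref{gauss}) holds in every sector.

By (\ref{gauss}), $\sum_R\re^{\lambda_R|\zeta_\pm|}\|g_R\|_{\lambda_R}$ converges. The first bound in (\ref{tails}) then shows that $G_j$ is summable on both sides and that the sectors of $G_j[F^\np]$ are $-$-summable. It also shows that the terms with $|R|>|\hbar|^{-3/5}$ contribute $O(\exp(-c_1|\hbar|^{-6/5}))$ to their sums, for some $c_1>0$.

For $|R|\le|\hbar|^{-3/5}$ and small $\hbar$ we have $\lambda_R\le k_\pm$. The second bound in (\ref{tails}) gives
\be\label{cut}
s_\pm G_j=\sum_{|R|\le|\hbar|^{-3/5}}g_R[s_\pm F]+\text{negligible},
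\ee
and likewise in each sector. In this range $x+\hbar R$ stays near $x_0$. We may therefore insert (\ref{jump}) for $F$ in $g_R[s_+F]$, and expand to finite order in the exponentially small terms. The remainder is $g_R[s_-F]$ times a function which is negligible uniformly in $R$, and $\sum|g_R[s_-F]|$ is bounded by (\ref{gauss}). Applying (\ref{cut}) in each sector proves the claim.

\emph{Step 3: the NS free energy.} Let $\widetilde W=W-F_0/\hbar$ and $y=\partial_t\widetilde W=O(\hbar)$. The blowup equations read
\be\label{Geq}
G_j(x,y)\,\exp\big[\widetilde F+(\partial_\hbar-\rho_j\cdot\partial_m)\widetilde W\big]=\Lambda_j .
\ee
By (A2) we can pick $r$ vanishing equations $G=(G_{j_1},\dots,G_{j_r})$ such that $G=\Theta(y)+O(\hbar)$, with $\Theta(0)=0$ and $J=\partial_u\Theta(0)$ invertible near $x_0$.

For large $\lambda$, the map $y\mapsto y-J^{-1}G(x,y)$ is a contraction of a small ball for $\|\cdot\|_\lambda$. Its iterates, starting at $0$, also converge $\hbar$-adically to $\partial_t\widetilde W$. Hence $y$ is summable on both sides, and $(s_\pm G)(x,s_\pm y)$ is negligible.

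The formal solution $y^\np$ of $G^\np(x,y^\np)=0$ is computed sector by sector, from the $y$-derivatives of $G^\np$ and the inverse of $\partial_yG$. Its sectors are therefore $-$-summable. By Step 2, $s_-y^\np$ solves $s_+G=0$ up to a negligible term. Since $\partial_ys_+G$ is invertible near $y=0$, the difference $s_+y-s_-y^\np$ is negligible. Thus $y\in\CS$.

Taking logarithms in the unity equations (\ref{Geq}), we get $(\partial_\hbar-\rho_j\cdot\partial_m)\widetilde W\in\CS$. By (A3), an affine combination of these series is $\partial_\hbar\widetilde W$, so $\partial_\hbar\widetilde W\in\CS$.

We finally integrate in $\hbar$. The operator $\hbar^2\partial_\hbar$ is multiplication by $\zeta$ in the Borel plane, so $\widetilde W$ is summable on both sides. In a sector $A\neq0$ we have to invert $A+\hbar^2\partial_\hbar$. After removing finitely many terms, this is division by $A+\zeta$, which does not vanish on $[0,\zeta_-]$. The resulting expression (\ref{jump}) for $\widetilde W$ has a negligible $\hbar$-derivative and tends to zero with $\hbar$, so it is negligible. Hence $W\in\CS$.

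Now (\ref{Geq}) is an identity in $\CS$, and $\Lambda_j$ has no jump because it is convergent. Applying $f\mapsto f^\np$ shows that $(F^\np,W^\np)$ solves (\ref{blowup}). Theorem \ref{thm2} completes the proof.
\end{proof}

Theorem \ref{thm3} is a bridge equation for the topological string. If $F$ is resurgent and $A$ is not a sum of two nonzero elements of $M$, the sector $A$ of the jump is the pointed alien derivative. We then obtain
\be
\dot\Delta_AZ=\mO_{\gamma,c}\,Z,\qquad A=A_\gamma .
\ee
The theorem also applies on walls of marginal stability, where several non-local actions have the same phase.

\section{Examples}\label{sec-ex}

\subsection{Local $\IP^2$}

For this geometry we take as input the blowup equations of \cite{hsw}. Recent mathematical work on them can be found in \cite{zhao,fgz}. Let $T$ be the K\"ahler parameter, shifted by the B-field so that it is real for $-1/27<z<0$ in the conventions of \cite{gm}. Put $T=3t$. Then $r=1$, $r'=0$ and $\eta=1/2$. There are two unity equations, with $\kappa=1/6$ and $5/6$, and one vanishing equation, with $\kappa=1/2$.

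Condition (A1) holds near large radius, where $\tau\sim-3T$, and on any continuation with $\RE\tau<0$. Condition (A2) is automatic. Condition (A3) holds because $1/2\equiv2\cdot\frac56-\frac16$ modulo $1$.

The definition of $\Gamma$ requires $2q/3\in\IZ$, so $q=3d$ with $d\in\IZ$. Let $\CF_0=-F_0$ be the prepotential for the coupling $g_s$, and write $A/\hbar=\CA/g_s$. The conifold action of \cite{gm} is $\CA_c=3\ri\,\partial_T\CF_0-\ri\pi^2/2$. Our theorems say that the only possible actions are
\be
\CA=p\,\CA_c+2\pi d\,T+\text{const},\qquad p,d\in\IZ ,
\ee
and that the corresponding shift of $T$ is $3\ri p\,g_s$. Apart from the quantization of the constant, this is the set of Borel singularities anticipated in \cite{gm} on numerical grounds.

The pairing $\langle\gamma,\gamma'\rangle=3(pd'-p'd)$ is the Dirac pairing of D4 and D2 branes, and $\phi_\gamma=(-1)^{p+d+pd}$. For the $k$-th multiple of a primitive charge we have $-\phi_{k\gamma}=(-1)^{k-1}$. This reproduces the relative sign between the NS and unrefined amplitudes in \cite{gm-ns,gu}.

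\subsection{The $SU(N)$ geometries}

These threefolds engineer five-dimensional pure $SU(N)$ gauge theory without Chern--Simons term. The case $N=2$ is local $\IP^1\times\IP^1$. Here the blowup equations are a theorem of Nakajima and Yoshioka \cite[Theorem 2.4]{ny}. With the perturbative part included \cite{ny,gg} they have the form (\ref{refined}), with the following data.

The moduli $t=(t_1,\dots,t_N)$ are traceless, and $\re^m$ is the instanton counting parameter. The role of $\IZ^r$ is played by the root lattice $Q$ for $n$ and $p$, and by its dual, the weight lattice $P$, for $q$. Let $\omega_k$ be the fundamental weights, with $\omega_0=0$. The equations are labelled by $0\le k<N$ and $0\le d\le N$, with
\be
\kappa=\omega_k,\qquad\rho=d-N/2 .
\ee
They are vanishing for $0<k,d<N$ and unity otherwise. Condition (A3) holds because $\sigma_{k,d}=\sigma_{k,0}+\sigma_{0,d}-\sigma_{0,0}$.

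We take $t$ in a domain where the $\re^{t_i}$ are distinct. There the prepotential is
\be\label{prep}
F_0=\tfrac12\,m\,t\cdot t+H(t,\re^m),
\ee
with $H$ holomorphic at $\re^m=0$ \cite{no,gny}. In particular $\tau=m\,\mathbf 1+O(1)$, so $\RE\tau$ is negative definite at weak coupling. It remains to check (A2).

\begin{proposition}
For $t$ in a compact subset of this domain and $\RE m$ sufficiently negative, condition (A2) holds.
\end{proposition}

\begin{proof}
Take a sequence of points with $\xi=-\RE m\to\infty$ and $t$ convergent. For each of them let $u$ be a common zero of the vanishing theta functions. We show that, after passing to a subsequence, $u$ is a lattice point and the gradients span.

Write $\RE u=(\RE\tau)v$. Using (\ref{quasi}), we may assume that $v$ is bounded. Up to a factor independent of $n$, the term $n$ of $\Theta_{k,d}(u)$ has modulus
\be\label{modulus}
\exp\Big(-\frac\xi2|n-v|^2+O(1+|n|^2)\Big).
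\ee
The point $v$ lies in an alcove of the affine Weyl group. Let $n_k\in Q+\omega_k$, $0\le k<N$, be its vertices, and let $\lambda_k$ be the barycentric coordinates of $v$.

Each difference $n_l-n_k$ is the traceless part of a vector with entries $0$ and $1$. For $\beta\in Q$ this gives $2\beta\cdot(n_l-n_k)\le\sum_i|\beta_i|\le|\beta|^2$. Therefore
\[
|n_k+\beta-v|^2-|n_k-v|^2=\sum_l\lambda_l\big(|\beta|^2-2\beta\cdot(n_l-n_k)\big)\ge\lambda_k|\beta|^2 .
\]
If $\xi\lambda_k$ were large, then by (\ref{modulus}) the term $n_k$ would dominate the sum of all the others, and $\Theta_{k,d}(u)$ could not vanish. Hence $\lambda_k=O(1/\xi)$ for $0<k<N$, that is, $v=n_0+O(1/\xi)$. After a shift by $\tau Q+2\pi\ri P$, the sequence $u$ is bounded. We may assume that it converges to some $u_\infty$.

Now consider the equations with $k=1$. The shortest vectors of $Q+\omega_1$ are the traceless parts of the $N$ coordinate vectors. By (\ref{prep}), after rescaling, the functions $\Theta_{1,d}$ converge locally uniformly to
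\be
\theta_d(u)=\sum_{i=1}^Ng_i\,\re^{dt_i-u_i},\qquad 0<d<N,
\ee
where the $g_i$ are nonzero and independent of $d$. Since $\Theta_{1,d}(0)=0$, we have $\theta_d(0)=0$.

The Vandermonde matrix $(\re^{dt_i})$ has rank $N-1$, so its kernel is spanned by $(g_i)$. It follows that the numbers $\re^{-u_{\infty,i}}$ are all equal, i.e.\ $u_\infty\in2\pi\ri P$, and we may take $u_\infty=0$. It also follows that the differential of $(\theta_d)$ at $0$ is invertible on traceless vectors.

Far enough along the sequence, the map $(\Theta_{1,d})_d$ is therefore injective on a fixed neighbourhood of $0$, and its differential at $0$ is invertible. This gives $u=0$, as well as the statement on gradients.
\end{proof}

Condition (A2) extends to the generic point of any connected continuation of the weak coupling region on which $\RE\tau<0$. The gradient condition fails only on a proper analytic subset. Away from it, the nonzero common zeros form a closed analytic subset of the family of compact tori $\IC^r/(\tau Q+2\pi\ri P)$. By Remmert's theorem its projection to moduli space is analytic, and by the proposition this projection is not the whole space.

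The $F_g$ and $W_g$ are defined a priori as formal series in $\re^m$. Their convergence and generic continuation follow from those of $F_0$. At order $\hbar^{2g-2}$, a unity equation expresses $F_g+(2g-1)W_g$ in terms of lower genus data. At order $\hbar^{2g-1}$, the vanishing and unity equations do the same for $\partial_t(F_g-W_g)$ and $\partial_m(F_g-W_g)$.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} therefore hold near the generic point of moduli space for all $N$, with no conjectural input about the equations. The definition of $\Gamma$ gives $q\cdot\omega_k\in\IZ$ for all $k$, and $\nu\in\IZ$. The possible actions are
\be
A=p\cdot\partial_tF_0+2\pi\ri\,(q\cdot t+\nu m)+a,\qquad p,q\in Q,\quad\nu\in\IZ .
\ee
This is the lattice of magnetic, electric and instanton charges of the gauge theory. In particular, electric charges in $P\setminus Q$ are allowed by the periodicity of the theta functions, but they are excluded by the unity equations.

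\section{Conclusions and open problems}\label{sec-con}

We have shown that, for the multi-instantons of a local CY threefold, the blowup equations play the role which the Painlev\'e equations play for non-critical strings. They quantize the actions, they fix the boundary condition for the HAE, and they force the Stokes data to be locally independent of the moduli. What remains in each sector is a constant $a$ and a series $c(\hbar)$.

The constant $a$ contains the central charge of D0 branes. One expects it to be quantized, and one expects $c$ to be a constant given by Donaldson--Thomas invariants \cite{im,amp,dkp}. By Theorem \ref{thm2}, neither property follows from (\ref{blowup}), so a global input such as the conifold gap is needed. The same theorem shows that the value of $c$ can be computed on the NS side alone.

Our uniqueness statement excludes sectors of zero action, where the linearized equations also describe deformations of the prepotential. It would be useful to classify these, and to carry out the analysis for general $\epsilon_1,\epsilon_2$. For compact threefolds, the problem is to find an equation which can replace (\ref{blowup}).

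\end{document}
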